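\documentclass[10pt]{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cf}{\mathop{\mathrm{cf}}\nolimits}

\title{Minimal subcovers of stable families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a cover of any cardinality has a minimal subcover if
its incidence graph omits some finite half graph. This applies when
any $k$ members of the cover have fewer than $r$ common points, and
so answers a question of Banakh and van der Zypen. In particular,
every cover of the plane by lines has a minimal subcover, and every
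linear hypergraph has a minimal vertex cover. An example shows that
omitting infinite half graphs is not enough.
\end{abstract}

\section{Introduction}

A cover of a set is \emph{minimal} if none of its members can be
discarded. An infinite cover need not have a minimal subcover, as
the cover of $\mathbb{N}$ by its finite initial segments shows. This
paper answers the following question.

\begin{problem}
\label{prob_main}
Let $k$ and $r$ be positive integers, and let $\cL$ be a family of
sets in which any $k$ distinct members have fewer than $r$ common
points. Does $\cL$ contain a minimal cover of $\bigcup\cL$?
\end{problem}

The problem was posed by T.~Banakh and D.~van der Zypen
\cite[Section 3]{BZ}, who noted that it was open even for $k=r=2$.
They singled out a special case, asked by Banakh \cite{Banakh} in
2018.

\begin{problem}
\label{prob_lines}
Does every cover of the real plane by lines have a minimal subcover?
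\end{problem}

Banakh and van der Zypen solved Problem~\ref{prob_main} for countable
families of countable sets, and also when $k=1$ or $r=1$. They showed
that a countable family of countable sets has a minimal subcover if
it contains no copy of the above cover of $\mathbb{N}$.

Further work dealt with the dual form of Problem~\ref{prob_main}, in
which points and sets change places. Here the members of $\cL$ are
nonempty and are called edges, and one asks for a \emph{minimal
vertex cover}, that is, a minimal set meeting every edge.
P.~Komj\'ath \cite{Komjath} found one when $k=2$ and all infinite
edges have the same cardinality. T.~Csern\'ak and L.~Soukup \cite{CS}
extended this to the case where $k=2$ and the cardinalities of the
edges form a nowhere stationary set. Their theorem settles
Problem~\ref{prob_lines} if, for instance,
$2^{\aleph_0}<\aleph_{\omega_1}$. They also treated arbitrary $k$
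when all edges have size $\aleph_0$, and $k=3$ when all edges have
size $\aleph_1$. As far as we know, these were the strongest results
on the two problems.

We prove in ZFC that every \emph{stable} family of sets has a minimal
subcover (Theorem~\ref{tm_main}). Stability means that some finite
half graph is omitted. It is much weaker than the hypothesis of
Problem~\ref{prob_main}, it is self-dual, and it does not restrict
any cardinalities. Thus Problem~\ref{prob_main}, its dual form and
Problem~\ref{prob_lines} all have positive answers
(Theorems~\ref{tm_ckr} and~\ref{tm_alg}). We also show that the
existence of minimal subcovers characterizes stable formulas
(Theorem~\ref{tm_formula}), and that the countable theorem of Banakh
and van der Zypen fails for uncountable families of finite sets
(Theorem~\ref{tm_example}).

As in \cite{Komjath,CS}, we use a criterion going back to J.~Klim\'o
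\cite{Klimo}: it suffices to well-order the family so that every
point lies in a last member. As there, the order is assembled from
orders on smaller subfamilies. The new ingredient is the choice of
these subfamilies. We sort the members first by a weight with
finitely many values, and only then by the stage of a filtration at
which they appear. The weight is built from the $2$-rank of
S.~Shelah \cite{Shelah}, also known as the dimension of
N.~Littlestone \cite{Littlestone}.

\section{Main theorem}

Let $\cL$ be a family of subsets of a set $X$. We call the elements
of $X$ \emph{points} and the members of $\cL$ \emph{blocks}. A
subfamily $\cM\subseteq\cL$ \emph{covers} a set $Y\subseteq X$ if
$Y\subseteq\bigcup\cM$. Such a cover of $Y$ is minimal exactly when
every member of $\cM$ contains a point of $Y$ lying in no other
member of $\cM$.

A \emph{ladder} (or half graph) of length $n\ge 0$ consists of points
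$x_1,\ldots,x_n$ and blocks $L_1,\ldots,L_n$ such that
$$x_i\in L_j\iff i\le j.$$
The family $\cL$ is \emph{stable} if there is a finite bound on the
lengths of its ladders. Subfamilies of a stable family are stable.

For a point $x$ put $x^*=\{L\in\cL \mid x\in L\}$. The \emph{dual} of
$\cL$ is the family $\cL^*=\{x^*\mid x\in X\}$ of subsets of $\cL$.
A ladder of $\cL^*$, read backwards, gives a ladder of $\cL$ of the
same length. Hence the dual of a stable family is stable.

A well-order of $\cL$ is \emph{maximizing} if for every
$x\in\bigcup\cL$ there is a greatest block containing $x$.

\begin{theorem}
\label{tm_main}
Every stable family $\cL$ has a maximizing well-order. Every
subfamily of $\cL$ which covers a set $Y$ contains a minimal cover
of $Y$.
\end{theorem}

\subsection*{Proof of Theorem \ref{tm_main}}

Since stability passes to subfamilies, the second assertion follows
from the first by Klim\'o's criterion. We include its short proof.

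\begin{lemma}
\label{l_klimo}
If a family covers $Y$ and has a maximizing well-order, then it
contains a minimal cover of $Y$.
\end{lemma}
\begin{proof}
For $x\in Y$ let $G(x)$ be the greatest block containing $x$. Define
a subfamily $\cM$ by recursion along the well-order: put $L$ into
$\cM$ if and only if there is $x\in Y$ with $G(x)=L$ which lies in no
member of $\cM$ preceding $L$. For every $x\in Y$, either $G(x)$
belongs to $\cM$ or $x$ lies in an earlier member of $\cM$. So $\cM$
covers $Y$. A point which causes $L$ to be put into $\cM$ lies in no
earlier member of $\cM$ and in no later block at all. So the cover is
minimal.
\end{proof}

We next recall the dimension. For $\cC\subseteq\cL$ and $x\in X$ put
$$\cC_x^+=\{L\in\cC\mid x\in L\},\qquad
\cC_x^-=\{L\in\cC\mid x\notin L\}.$$
We write $\dim\cC\ge 0$ if $\cC$ is nonempty, and $\dim\cC\ge n+1$ if
there is a point $x$ with $\dim\cC_x^+\ge n$ and $\dim\cC_x^-\ge n$.
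For nonempty $\cC$, the \emph{dimension} $\dim\cC$ is the supremum of
all $n$ with $\dim\cC\ge n$. We put $\dim\emptyset=-1$. Clearly
$\cD\subseteq\cC$ implies $\dim\cD\le\dim\cC$. We use the following
classical fact, see \cite[Theorem II.2.2]{Shelah} or
\cite[Lemma 6.7.9]{Hodges}:
\begin{center}
\emph{every stable family has finite dimension.}
\end{center}

From now on $\cL$ is stable. For a nonempty $\cC\subseteq\cL$ put
$$P(\cC)=\{x\in X\mid \dim\cC_x^+=\dim\cC\}.$$
For $A\subseteq X$ and $L\in\cL$, the \emph{$A$-class} of $L$ is
$$[L]_A=\{K\in\cL\mid K\cap A=L\cap A\}.$$
The next two lemmas are the standard argument for defining and
counting types in stability theory \cite[Chapter II]{Shelah}.

\begin{lemma}
\label{l_def}
Let $B\subseteq A\subseteq X$ and $\dim[L]_B=\dim[L]_A$. Then
$L\cap A=P([L]_B)\cap A$.
\end{lemma}
\begin{proof}
Put $\cC=[L]_B$ and $n=\dim\cC$, and let $x\in A$. If $x\in L$, then
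$[L]_A\subseteq\cC_x^+$, so $\dim\cC_x^+=n$. If $x\notin L$, then
$[L]_A\subseteq\cC_x^-$, so $\dim\cC_x^-=n$. In that case
$\dim\cC_x^+<n$, since otherwise $\dim\cC\ge n+1$.
\end{proof}

\begin{lemma}
\label{l_count}
The number of $A$-classes is finite if $A$ is finite, and is at most
$|A|$ if $A$ is infinite.
\end{lemma}
\begin{proof}
Given $L$, choose a finite $F\subseteq A$ for which $\dim[L]_F$ is
least. Then $\dim[L]_{F\cup\{x\}}=\dim[L]_F$ for every $x\in A$, and
Lemma~\ref{l_def} gives $L\cap A=P([L]_F)\cap A$. So $L\cap A$ is
determined by the pair $(F,L\cap F)$ of finite subsets of $A$.
\end{proof}

We prove the existence of a maximizing well-order by induction on
$\kappa=|\cL|$. If $\kappa$ is finite, any linear order is
maximizing. So let $\kappa$ be infinite, and assume that every stable
family of smaller cardinality has a maximizing well-order.

Fix $d\ge 1$ such that all ladders of $\cL$ have length at most $d$.
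For each nonempty $\cC\subseteq\cL$, fix a longest ladder among those
whose points lie in $P(\cC)$ and whose blocks belong to $\cC$. It may
have length $0$. We call it \emph{the ladder of $\cC$} and denote its
set of blocks by $\cK(\cC)$.

Let $\mu=\cf\kappa$, and write $\cL=\bigcup_{\alpha<\mu}\cE_\alpha$
with $|\cE_\alpha|<\kappa$. We construct increasing chains of sets
$X_\alpha\subseteq X$ and $\cL_\alpha\subseteq\cL$, $\alpha<\mu$, all
of cardinality less than $\kappa$. We start with
$X_0=\cL_0=\emptyset$ and take unions at limit ordinals. At successor
steps we arrange the following.
\begin{enumerate}
\item[(a)]
$\cE_\alpha\subseteq\cL_{\alpha+1}$.
\item[(b)]
For every $x\in X$ there is $y\in X_{\alpha+1}$ which lies in exactly
the same members of $\cL_\alpha$ as $x$.
\item[(c)]
Every $X_\alpha$-class has a member in $\cL_{\alpha+1}$.
\item[(d)]
For every $X_\alpha$-class $\cC$, the points of the ladder of $\cC$
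lie in $X_{\alpha+1}$, and $\cK(\cC)\subseteq\cL_{\alpha+1}$.
\end{enumerate}
Conditions (c) and (d) add finitely many objects for each
$X_\alpha$-class of $\cL$. Condition (b) adds one point for each
$\cL_\alpha$-class of the stable family $\cL^*$. So by
Lemma~\ref{l_count} the cardinalities stay below $\kappa$ at
successor steps, also when $\kappa=\aleph_0$. They stay below
$\kappa$ at limit steps because $\mu=\cf\kappa$.

We abbreviate
$$[L]_\alpha=[L]_{X_\alpha},\qquad \rho_\alpha(L)=\dim[L]_\alpha.$$
For fixed $L$, the function $\alpha\mapsto\rho_\alpha(L)$ is
non-increasing and takes values in $\{0,\ldots,\dim\cL\}$.

\begin{lemma}
\label{l_cover}
If $\beta<\alpha<\mu$ and $\rho_\beta(L)=\rho_\alpha(L)$, then
$\cK([L]_\beta)$ covers $L\cap X_\alpha$.
\end{lemma}
\begin{proof}
Put $\cC=[L]_\beta$, and let $x_1,\ldots,x_n$, $K_1,\ldots,K_n$ be
the ladder of $\cC$. By Lemma~\ref{l_def},
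$$L\cap X_\alpha=P(\cC)\cap X_\alpha.$$
By (d), the points $x_i$ lie in $P(\cC)\cap X_{\beta+1}$, and hence
in $L$. Suppose that some $y\in L\cap X_\alpha$ lies in none of the
blocks $K_j$. Then $x_1,\ldots,x_n,y$ and $K_1,\ldots,K_n,L$ form a
longer ladder with points in $P(\cC)$ and blocks in $\cC$. This is a
contradiction.
\end{proof}

By (a) and the continuity of the chain, for every block $L$ there is
a unique $\alpha$ with $L\in\cL_{\alpha+1}\setminus\cL_\alpha$. We
call it the \emph{level} $\ell(L)$ of $L$, and we put
$\rho(L)=\rho_{\ell(L)}(L)$. The block $L$ is \emph{fresh} if
$\rho_\beta(L)>\rho(L)$ for all $\beta<\ell(L)$. The \emph{weight} of
$L$ is
$$w(L)=\begin{cases}
2\rho(L)+1&\text{if $L$ is fresh,}\\
2\rho(L)&\text{otherwise.}
\end{cases}$$
There are only finitely many possible weights.

If $K\in[L]_\beta\cap\cL_{\beta+1}$, then $\ell(K)\le\beta$ and
$[K]_\gamma=[L]_\gamma$ for all $\gamma\le\beta$. Therefore
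\begin{equation}
\label{eq_rank}
\rho(K)=\rho_{\ell(K)}(L)\ge\rho_\beta(L)
\qquad\text{for all } K\in[L]_\beta\cap\cL_{\beta+1}.
\end{equation}
By (d), this applies to every $K\in\cK([L]_\beta)$.

For an ordinal $\alpha$, put $\alpha^-=\beta$ if $\alpha=\beta+1$,
and $\alpha^-=\alpha$ if $\alpha$ is zero or a limit.

\begin{lemma}
\label{l_weight}
Let $L$ be a block of level $\alpha$. Then $L\cap X_{\alpha^-}$ is
covered by at most $d$ blocks which belong to $\cL_\alpha$ and have
weight greater than $w(L)$.
\end{lemma}
\begin{proof}
If $\alpha=0$, there is nothing to cover. Let $\alpha>0$, and note
that $\rho(K)>\rho(L)$ implies $w(K)>w(L)$. There are three cases.
\begin{enumerate}
\item
\emph{The block $L$ is not fresh.} Let $\beta$ be the least ordinal
with $\rho_\beta(L)=\rho(L)$. Then $\beta<\alpha$. The family
$\cK([L]_\beta)\subseteq\cL_\alpha$ covers $L\cap X_\alpha$ by
Lemma~\ref{l_cover}. Let $K$ be one of its members. By
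\eqref{eq_rank} we have $\rho(K)\ge\rho(L)$, so we only need to
consider the case of equality. Then $\rho_{\ell(K)}(L)=\rho(L)$, and
the choice of $\beta$ gives $\ell(K)=\beta$. For $\gamma<\beta$ we
get $\rho_\gamma(K)=\rho_\gamma(L)>\rho(L)=\rho(K)$. Thus $K$ is
fresh and $w(K)=w(L)+1$.
\item
\emph{The block $L$ is fresh and $\alpha=\beta+1$.} By (c) there is a
block $K\in[L]_\beta\cap\cL_\alpha$. It contains $L\cap X_\beta$, and
$\rho(K)\ge\rho_\beta(L)>\rho(L)$ by \eqref{eq_rank}.
\item
\emph{The block $L$ is fresh and $\alpha$ is a limit.} There is
$\beta<\alpha$ such that $\rho_\gamma(L)=\rho_\beta(L)$ whenever
$\beta<\gamma<\alpha$. By Lemma~\ref{l_cover}, the family
$\cK([L]_\beta)\subseteq\cL_\alpha$ covers $L\cap X_\gamma$ for all
these $\gamma$. Hence it covers $L\cap X_\alpha$. Each of its members
$K$ satisfies $\rho(K)\ge\rho_\beta(L)>\rho(L)$ by \eqref{eq_rank}.
\qedhere
\end{enumerate}
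\end{proof}

The proof of the last lemma adapts the usual argument that a type of
a stable formula cannot split infinitely often.

\begin{lemma}
\label{l_finite}
Let $x\in\bigcup\cL$, and let $m$ be the greatest weight of a block
containing $x$. Then the blocks of weight $m$ which contain $x$ have
only finitely many different levels.
\end{lemma}
\begin{proof}
Suppose not. Then there are blocks $L_1,L_2,\ldots$ of weight $m$,
all containing $x$, whose levels $\alpha_1,\alpha_2,\ldots$ satisfy
$\alpha_{j+1}\ge\alpha_j+3$. By Lemma~\ref{l_weight}, the set
$L_j\cap X_{\alpha_j^-}$ is covered by blocks
$K_{j,1},\ldots,K_{j,d_j}\in\cL_{\alpha_j}$ of weight greater than
$m$, where $0\le d_j\le d$. None of these blocks contains $x$.

By (b), choose $y_i\in X_{\alpha_i+2}$ lying in the same members of
$\cL_{\alpha_i+1}$ as $x$. If $j\le i$, then $L_j$ and all $K_{j,t}$
belong to $\cL_{\alpha_i+1}$. Hence
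\begin{equation}
\label{eq_lower}
y_i\in L_j\quad\text{and}\quad y_i\notin K_{j,t}
\qquad\text{for } j\le i,\ 1\le t\le d_j.
\end{equation}
If $i<j$, then $y_i\in X_{\alpha_j^-}$. So either $y_i\notin L_j$, or
$y_i\in K_{j,t}$ for some $t$. Give the pair $i<j$ the colour $0$ if
$y_i\notin L_j$, and otherwise the least such $t$ as its colour. By
Ramsey's theorem we may pass to a subsequence and assume that all
pairs have the same colour. Condition \eqref{eq_lower} still holds.

If the colour is $0$, then $y_i\in L_j$ if and only if $j\le i$. So
$y_n,\ldots,y_1$ and $L_n,\ldots,L_1$ form a ladder for every $n$.
If the colour is $t\ge1$, then for $j\ge 2$ we have $y_i\in K_{j,t}$
if and only if $i<j$. So $y_1,\ldots,y_n$ and
$K_{2,t},\ldots,K_{n+1,t}$ form a ladder for every $n$. Both
conclusions contradict stability.
\end{proof}

We can now finish the induction. Let $\cL(m,\alpha)$ be the family of
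blocks of weight $m$ and level $\alpha$. It is stable, and it has
cardinality less than $\kappa$ because it is contained in
$\cL_{\alpha+1}$. Fix a maximizing well-order on each
$\cL(m,\alpha)$. Well-order $\cL$ by comparing first the weights,
then the levels, and then the positions inside $\cL(m,\alpha)$.

Let $x\in\bigcup\cL$, and let $m$ be the greatest weight of a block
containing $x$. By Lemma~\ref{l_finite} there is a greatest $\alpha$
with $x\in\bigcup\cL(m,\alpha)$. The greatest member of
$\cL(m,\alpha)$ containing $x$ is then the greatest member of $\cL$
containing $x$. So the well-order is maximizing, and
Theorem~\ref{tm_main} is proved. \qed

\section{Applications and examples}

We begin with two sources of stable families.

\begin{prop}
\label{pr_stable}
The following families are stable:
\begin{enumerate}
\item
Any family in which any $k$ distinct members have fewer than $r$
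common points, where $k$ and $r$ are positive integers.
\item
The family of all subsets of $F^n$ defined by systems of polynomial
equations of degree at most $D$, where $F$ is a field and $n,D$ are
positive integers.
\end{enumerate}
\end{prop}
\begin{proof}
Consider a ladder $x_1,\ldots,x_m$, $L_1,\ldots,L_m$. Its points are
distinct, and so are its blocks.

In the first case $m<k+r-1$, since otherwise the $k$ blocks
$L_r,\ldots,L_{k+r-1}$ all contain $x_1,\ldots,x_r$.

In the second case, for each $j<m$ choose a polynomial $f_j$ of
degree at most $D$ which vanishes on $L_j$ but not at $x_{j+1}$. The
matrix $(f_j(x_{i+1}))_{1\le i,j<m}$ is triangular with nonzero
diagonal. So the $f_j$ are linearly independent, and
$m-1\le\binom{n+D}{n}$.
\end{proof}

Theorem~\ref{tm_main} has the following dual form.

\begin{prop}
\label{pr_dual}
Let $\cL$ be a stable family. Every set which meets all members of
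$\cL$ contains a minimal set with this property.
\end{prop}
\begin{proof}
A set $T$ of points meets all members of $\cL$ if and only if
$\{x^*\mid x\in T\}$ covers $\cL$. The family $\cL^*$ is stable, so by
Theorem~\ref{tm_main} this cover has a minimal subcover. For each
member of the subcover keep one point $x\in T$ which gives rise to it.
\end{proof}

Combining Proposition~\ref{pr_stable} with Theorem~\ref{tm_main} and
Proposition~\ref{pr_dual}, we obtain the answers to
Problems~\ref{prob_main} and~\ref{prob_lines}.

\begin{theorem}
\label{tm_ckr}
Let $k,r$ be positive integers, and let $\cL$ be a family of sets in
which any $k$ distinct members have fewer than $r$ common points.
Then $\cL$ contains a minimal cover of $\bigcup\cL$. If all members
of $\cL$ are nonempty, then $\cL$ has a minimal vertex cover.
\end{theorem}

\begin{theorem}
\label{tm_alg}
Let $F$ be a field. Every cover of a subset of $F^n$ by algebraic
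sets defined by equations of bounded degree has a minimal subcover.
In particular, every cover of the real plane by lines has a minimal
subcover.
\end{theorem}

In the same way, every subset of the plane which meets all lines, or
all circles, contains a minimal such set.

\subsection*{Necessity of stability}

A formula $\varphi(\bar x,\bar y)$ is \emph{stable} in a first-order
theory $T$ if there is a finite bound, common to all models $M$ of
$T$, on the lengths of ladders in the family of sets
$\varphi(M,\bar b)=\{\bar a\mid M\models\varphi(\bar a,\bar b)\}$.

\begin{theorem}
\label{tm_formula}
A formula $\varphi(\bar x,\bar y)$ is stable in $T$ if and only if,
in every model $M$ of $T$, every cover of a set of tuples by sets of
the form $\varphi(M,\bar b)$ has a minimal subcover.
\end{theorem}
\begin{proof}
If $\varphi$ is stable, apply Theorem~\ref{tm_main}. Otherwise, by
compactness, some model $M$ of $T$ contains tuples
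$\bar a_i,\bar b_j$ ($i,j\in\mathbb{N}$) such that
$M\models\varphi(\bar a_i,\bar b_j)$ if and only if $i\le j$. A
subfamily of $\{\varphi(M,\bar b_j)\mid j\in\mathbb{N}\}$ covers
$\{\bar a_i\mid i\in\mathbb{N}\}$ if and only if it is infinite. So
this cover has no minimal subcover.
\end{proof}

\subsection*{An example without infinite ladders}

By an \emph{infinite ladder} we mean points $x_1,x_2,\ldots$ and
blocks $L_1,L_2,\ldots$ such that either $x_i\in L_j$ exactly when
$i\le j$, or $x_i\in L_j$ exactly when $i\ge j$. For countable
families of countable sets, the absence of infinite ladders of the
first kind already guarantees a minimal subcover \cite{BZ}. The next
example shows that in general the finite bound in
Theorem~\ref{tm_main} cannot be replaced by the absence of infinite
ladders of both kinds.

\begin{theorem}
\label{tm_example}
There is a family $\cL$ of finite sets with $|\cL|=2^{\aleph_0}$
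which has no infinite ladder and contains no minimal cover of
$\bigcup\cL$.
\end{theorem}
\begin{proof}
Choose pairwise disjoint sets $V_0,V_1,\ldots$ as follows. The set
$V_0$ is countably infinite, and $V_{n+1}$ comes with a bijection
$x\mapsto A(x)$ onto the set of all countably infinite subsets of
$V_n$. Then $|V_n|=2^{\aleph_0}$ for $n\ge1$. Put $X=\bigcup_n V_n$.
Define countable sets $D(x)$ by $D(x)=\emptyset$ for $x\in V_0$, and
$$D(x)=A(x)\cup\bigcup_{y\in A(x)}D(y)\qquad\text{for } x\notin V_0.$$
Write each $D(x)$ as the union of an increasing sequence of finite
sets $D_m(x)$, $m\in\mathbb{N}$.

For $n\ge1$, $x\in V_n$ and $y\in A(x)$ we define a block
$L(x,y)=\{v_0,\ldots,v_n\}$ with $v_i\in V_i$. Put $v_n=x$ and
$v_{n-1}=y$. For $i=n-2,\ldots,0$ choose in turn
$$v_i\in A(v_{i+1})\setminus\bigcup_{i<j\le n}D_n(v_j).$$
This is possible because $A(v_{i+1})$ is infinite. Let $\cL$ consist
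of these blocks. It covers $X$ and has cardinality $2^{\aleph_0}$.
By construction, every block containing a point $z\notin V_0$ meets
$A(z)$.

We show first that the blocks containing two given points $p\ne q$
have bounded size. We may assume that there is such a block, and that
$p\in V_i$ and $q\in V_j$ with $i<j$. Then $p\in D_m(q)$ for some
$m$. If a block $\{v_0,\ldots,v_n\}$ contains $p$ and $q$ and $n>j$,
then $i\le n-2$, so $p\notin D_n(q)$ and $n<m$. Thus always
$n\le\max\{j,m\}$. This excludes infinite ladders of the first kind,
in which the blocks $L_2,L_3,\ldots$ contain $x_1,x_2$ and have
unbounded size. Infinite ladders of the second kind are excluded
because the blocks are finite.

Suppose now that $\cM\subseteq\cL$ is a minimal cover of $X$. For
each $L\in\cM$ choose a point $p(L)\in L$ lying in no other member of
$\cM$. Since $X$ is uncountable, $\cM$ is uncountable. Hence there
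are $n$ and a countably infinite $\cM_0\subseteq\cM$ such that the
infinite set $Q=\{p(L)\mid L\in\cM_0\}$ is contained in $V_n$. There
are uncountably many $z\in V_{n+1}$ with $A(z)\subseteq Q$. A member
of $\cM$ containing such a point $z$ meets $Q$, and therefore belongs
to $\cM_0$. So all these points lie in the countable set
$\bigcup\cM_0$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Banakh}
T.~Banakh, \emph{Is each cover of the plane by lines minimizable?},
MathOverflow question 308761 (2018).

\bibitem{BZ}
T.~Banakh and D.~van der Zypen, \emph{Minimal covers of infinite
hypergraphs}, Discrete Math. \textbf{342} (2019), no.~11, 3043--3046;
arXiv:1808.08067.

\bibitem{CS}
T.~Csern\'ak and L.~Soukup, \emph{Minimal vertex covers in infinite
hypergraphs}, arXiv:2103.10340 (2021).

\bibitem{Hodges}
W.~Hodges, \emph{Model theory}, Cambridge University Press,
Cambridge, 1993.

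\bibitem{Klimo}
J.~Klim\'o, \emph{On the minimal covering of infinite sets}, Discrete
Appl. Math. \textbf{45} (1993), 161--168.

\bibitem{Komjath}
P.~Komj\'ath, \emph{Minimal covering sets for infinite set systems},
Discrete Math. \textbf{342} (2019), no.~6, 1849--1856.

\bibitem{Littlestone}
N.~Littlestone, \emph{Learning quickly when irrelevant attributes
abound: a new linear-threshold algorithm}, Machine Learning
\textbf{2} (1988), 285--318.

\bibitem{Shelah}
S.~Shelah, \emph{Classification theory and the number of
non-isomorphic models}, second ed., North-Holland, Amsterdam, 1990.

\end{thebibliography}

\end{document}
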